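# A short proof of Fritz's theorem on asymptotic and catalytic stochastic dominance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fritz proved that strict inequalities between normalized cumulant-generating functions force one random walk on a preordered topological abelian group to dominate another at all large times. His proof rests on a Vergleichsstellensatz for preordered semirings. We give a short, self-contained proof of the theorem in its full generality. For the coordinatewise order on $\mathbb R^d$ it uses the pigeonhole principle and one exponential tilt, and it gives an explicit time after which dominance holds. A rounding argument reduces the general case to this one.

## 1. Introduction

### The theorem

Let $G$ be a Hausdorff topological abelian group and $G_+\subseteq G$ a closed submonoid. Write $x\le y$ if $y-x\in G_+$. Assume that there is an *order unit* $u\in G_+$, meaning that

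- every $x\in G$ satisfies $x\le ku$ for some $k\in\mathbb N$, and
- $[-u,u]=\{x:-u\le x\le u\}$ is a neighbourhood of $0$.

Let $G_+^*$ be the set of monotone group homomorphisms $G\to\mathbb R$.

All $G$-valued random variables have compactly supported Radon laws, and the law of an independent sum is the convolution of the laws. A set $C$ is an *upset* if $C+G_+\subseteq C$. The *stochastic order* $X\preceq Y$ means that $\mathbb P(X\in C)\le\mathbb P(Y\in C)$ for every closed upset $C$. We write
$$S_n=X_1+\dots+X_n,\qquad T_n=Y_1+\dots+Y_n$$
for sums of i.i.d. copies of $X$ and of $Y$.

**Theorem 1** (Fritz [4, Theorem 5.6]). *Consider the following inequalities, for all nonzero $t\in G_+^*$:*
$$
\begin{gathered}
\mathbb E e^{t(X)}<\mathbb E e^{t(Y)},\qquad \mathbb E e^{-t(X)}>\mathbb E e^{-t(Y)},\\
\max t(X)<\max t(Y),\qquad \min t(X)<\min t(Y),\qquad \mathbb E\,t(X)<\mathbb E\,t(Y).
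\end{gathered}\tag{$*$}
$$
*Here maxima and minima are taken over the supports.*

*(a) If $(*)$ holds, then $S_n\preceq T_n$ for all sufficiently large $n$, and $X+Z\preceq Y+Z$ for some $Z$ independent of $X$ and $Y$.*

*(b) If $S_n\preceq T_n$ for some $n\ge1$, or $X+Z\preceq Y+Z$ for some $Z$ independent of $X$ and $Y$, then $(*)$ holds with non-strict inequalities.*

### Previous work

Aubrun and Nechita [1] proved the case $G=\mathbb R$ using Cramér's theorem. Fritz [4] proved the general case, remarking that large deviation methods "do not seem to apply in the higher-dimensional case".

Fritz classifies the monotone homomorphisms and derivations on a semiring of measures and then applies his Vergleichsstellensatz [6, Theorem 8.6]. That result is developed over two papers [5, 6]. It depends on extending semifield preorders to total ones, on a classification of multiplicatively Archimedean fully preordered semifields, and on a separate catalytic Vergleichsstellensatz.

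I know of no other proof of Theorem 1, even for $\mathbb R^2$. Whitmeyer's recent work on multidimensional risk [10], for example, uses the theorem by citing [4].

### What is new

The contribution is a direct proof of Theorem 1 with no additional hypotheses. It uses no semiring theory, no large deviation theorem and no result of [4]. It has two ingredients.

1. **The coordinatewise order on $\mathbb R^d$** (Proposition 2). The difficulty for $d>1$ is that upsets have arbitrary shapes. However, some small cube always carries a fixed fraction of the probability that $S_n/n$ lies in a given upset. Tilting the law of $Y$ produces a cube inside the upset that $T_n/n$ visits either with exponentially larger probability or with probability at least $\frac12$. Applying the same argument to the complement finishes the proof. This also gives an explicit bound on $n$, which [4] does not provide.

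2. **Reduction to that case** (Lemma 4). On sums of $n$ elements of a compact subset of $G$, finitely many homomorphisms to $\mathbb R$ detect the order, up to a margin $\varepsilon n$.

Several ideas are borrowed. Exponential tilting is Cramér's method (see [2, §2.2]), and our choice of tilt is a simple instance of a dominating point [9]. Upper and lower tails are treated symmetrically in [1]. Lemma 3 is a standard fact going back to Goodearl and Handelman [8] (see also [7]), and we include its proof. The compact parameter space in Section 4 is Fritz's test spectrum, written as a product as in [10]. The formula for the catalyst $Z$ is the standard one [1, 3].

## 2. The coordinatewise order on $\mathbb R^d$

In this section $G=\mathbb R^d$ and $G_+=\mathbb R_+^d$. Write $\mathbf 1=(1,\dots,1)$, $|t|=\sum_j|t_j|$ and $\Lambda_X(t)=\log\mathbb E e^{t\cdot X}$.

**Proposition 2.** *Let $R,\varepsilon>0$, and let $X,Y$ take values in $[-R,R]^d$. Suppose that for all $t\in\mathbb R_+^d$,*
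$$\Lambda_X(t)+4\varepsilon|t|\le\Lambda_Y(t),\qquad \Lambda_Y(-t)+4\varepsilon|t|\le\Lambda_X(-t).\tag{1}$$
*Put $M=\lceil 2R/\varepsilon\rceil^d$. Then $S_n\preceq T_n$ whenever*
$$n\ge 2(R/\varepsilon)^2\max\{4d,\ \log(2M)\}.\tag{2}$$

*Proof.* Fix such an $n$, and put $\bar X=S_n/n$ and $\bar Y=T_n/n$.

Let $\mathbb P_t$ be the measure with density $e^{n(t\cdot\bar Y-\Lambda_Y(t))}$ with respect to $\mathbb P$. Under $\mathbb P_t$, the variables $Y_1,\dots,Y_n$ are i.i.d. with mean $z_t=\nabla\Lambda_Y(t)$ and covariance matrix $\nabla^2\Lambda_Y(t)$. The entries of this matrix are at most $R^2$ in absolute value. The mean value theorem, Chebyshev's inequality and (2) therefore give
$$\|z_t-z_0\|_\infty\le R^2|t|,\qquad \mathbb P_t\big(\|\bar Y-z_t\|_\infty\le\varepsilon/2\big)\ge1-\frac{4dR^2}{n\varepsilon^2}\ge\frac12.\tag{3}$$

Let $C$ be a Borel upset, and put $a=\mathbb P(\bar X\in C)$ and $b=\mathbb P(\bar Y\in C)$. We must show that $b\ge a$. Steps 1–3 prove the weaker inequality
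$$b\ge\min\{a,\tfrac12\},\tag{4}$$
for which we may assume $a>0$.

**Step 1: a cube for $\bar X$.** Cover $[-R,R]^d$ by $M$ cubes of side $\varepsilon$. One of them, $Q$, satisfies $\mathbb P(\bar X\in C\cap Q)\ge a/M$. Pick $c\in C\cap Q$ and set
$$F(t)=\Lambda_Y(t)-t\cdot(c+\varepsilon\mathbf 1).$$
Every $x\in Q$ satisfies $x\ge c-\varepsilon\mathbf 1$. By Markov's inequality and (1), for all $t\in\mathbb R_+^d$,
$$\frac aM\le\mathbb P\big(t\cdot\bar X\ge t\cdot c-\varepsilon|t|\big)\le e^{n(\Lambda_X(t)-t\cdot c+\varepsilon|t|)}\le e^{n(F(t)-2\varepsilon|t|)}.\tag{5}$$

**Step 2: a cube for $\bar Y$.** By (5), $F(t)\to\infty$ as $|t|\to\infty$ in $\mathbb R_+^d$. Hence $F$ attains its minimum over $\mathbb R_+^d$. From now on, let $t$ be a minimizer. Then $\partial_jF(t)\ge0$ for every $j$, with equality if $t_j>0$. Thus
$$z_t\ge c+\varepsilon\mathbf 1,\qquad t\cdot z_t=t\cdot(c+\varepsilon\mathbf 1).$$
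By the first relation, the cube $B=z_t+[-\varepsilon,\varepsilon]^d$ lies in the upset $C$. By the second,
$$\Lambda_Y(t)-t\cdot y\ge F(t)-\varepsilon|t|\qquad\text{for all }y\in B.\tag{6}$$

**Step 3: comparison.** If $|t|\le\varepsilon/(2R^2)$, then $B$ contains $z_0+[-\varepsilon/2,\varepsilon/2]^d$ by the first part of (3). The second part, applied to $\mathbb P_0=\mathbb P$, gives $b\ge\frac12$.

Otherwise $n\varepsilon|t|\ge\log(2M)$ by (2). Using (6) and (3), and then (5), we obtain
$$b\ge\mathbb P(\bar Y\in B)=\int_{\{\bar Y\in B\}}e^{n(\Lambda_Y(t)-t\cdot\bar Y)}\,d\mathbb P_t\ge\tfrac12e^{n(F(t)-\varepsilon|t|)}\ge\frac{a}{2M}\,e^{n\varepsilon|t|}\ge a.$$
This proves (4).

**Step 4: symmetry.** The pair $(-Y,-X)$ also satisfies (1). Applying (4) to this pair and to the upset $-(\mathbb R^d\setminus C)$ gives
$$1-a\ge\min\{1-b,\tfrac12\}.$$
If $b<a$, this inequality forces $a\le\frac12$, while (4) forces $b\ge\frac12$. This contradiction shows that $b\ge a$. ∎

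## 3. Finitely many states almost determine the order

We return to a general group $G$. If $G_+=G$, then $G_+^*=\{0\}$ and the only upsets are $\varnothing$ and $G$, so Theorem 1 is trivial. Assume from now on that $G_+\ne G$. Then no negative multiple of $u$ lies in $G_+$, since otherwise $u\le0$ and hence $x\le0$ for all $x$.

Define
$$N(x)=\min\{k\in\mathbb Z:x\le ku\},\qquad\|x\|=\max\{N(x),N(-x)\}.$$
The minimum exists, because $-x\le lu$ and $x\le ku$ imply $k\ge-l$. Both functions are subadditive, and $\|x\|\ge0$. Moreover, $N(ku)=k$ for $k\in\mathbb Z$, and $N(x)\le0$ if and only if $x\le0$.

A *state* is an $s\in G_+^*$ with $s(u)=1$. Let $\Sigma$ be the set of states. Every $t\in G_+^*$ satisfies $|t(x)|\le t(u)\|x\|$. So the nonzero elements of $G_+^*$ are exactly the positive multiples of states.

For each integer $m\ge1$, choose an open neighbourhood $U_m$ of $0$ such that every sum of at most $m$ elements of $U_m$ lies in $[-u,u]$. Then for $w,w_1,\dots,w_n\in U_m$ and $s\in\Sigma$,
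$$\|w_1+\dots+w_n\|\le\frac nm+1,\qquad |s(w)|\le\frac1m.\tag{7}$$
In particular, states are continuous.

**Lemma 3.** *For every $y\in G$ there is a state $s_y$ with $N(ky)=k\,s_y(y)+o(k)$ as $k\to\infty$.*

*Proof.* By subadditivity, $p(x)=\lim_{k\to\infty}N(kx)/k$ exists and lies in $[-N(-x),N(x)]$. The function $p$ is subadditive, and $p(kx)=kp(x)$ for integers $k\ge0$. The Hahn–Banach theorem gives an additive $s\le p$ with $s(y)=p(y)$. Since $s\le N$, we have $s(x)\le0$ for $x\le0$, as well as $s(u)\le1$ and $s(-u)\le-1$. Thus $s$ is the required state.

For completeness, we recall why the usual proof of Hahn–Banach works on a group. Let $s\le p$ be additive on a subgroup $H$, and let $z\in G$. For $h,h'\in H$ and $j,k\ge1$,
$$js(h)+ks(h')\le p(jh+kh')\le jp(h+kz)+kp(h'-jz).$$
Hence $\alpha=\inf_{h\in H,\,k\ge1}\big(p(h+kz)-s(h)\big)/k$ is finite and satisfies $s(h)+k\alpha\le p(h+kz)$ for all $h\in H$ and $k\in\mathbb Z$. If $h+kz=0$, applying this to $\pm(h,k)$ gives $s(h)+k\alpha=0$. So $h+kz\mapsto s(h)+k\alpha$ is a well-defined extension of $s$, bounded above by $p$. Start with $H=\{0\}$ and $z=y$, where $\alpha=p(y)$, and apply Zorn's lemma. ∎

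States need not determine the order. For example, if $G=\mathbb Z$ and $G_+=\{0,2,3,\dots\}$, the only state is positive at $1\notin G_+$. The next lemma shows that a small linear margin is enough to remove this problem. Write $D^{(n)}=D+\dots+D$, with $n$ summands.

**Lemma 4.** *Let $D\subseteq G$ be compact and $\varepsilon>0$. There are states $s_1,\dots,s_d$ such that, for all sufficiently large $n$,*
$$N(x)\le\max_j s_j(x)+\varepsilon n\qquad\text{for all }x\in D^{(n)}.$$

*Proof.* Fix an integer $m>4/\varepsilon$, and cover $D$ by finitely many translates $f_i+U_m$. Fix an integer $q>m\sum_i\|f_i\|$, and consider the finite set
$$E=\Big\{\sum_i a_if_i:\ a_i\in\{0,1,\dots,q\}\Big\}.$$
We show that the states $s_y$ of Lemma 3, for $y\in E$, have the required property.

Let $x\in D^{(n)}$. By (7), we can write $x=\sum_in_if_i+w$ with integers $0\le n_i\le n$ and $\|w\|\le n/m+1$. Put $k=\lceil n/q\rceil$ and round each $n_i$ down to a multiple $ka_i$ of $k$. Then $0\le a_i\le q$ and $0\le n_i-ka_i\le k-1<n/q$. So $y=\sum_ia_if_i$ lies in $E$, and
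$$\|x-ky\|\le\frac nq\sum_i\|f_i\|+\|w\|\le\frac{2n}m+1.$$
Consequently,
$$N(x)-s_y(x)\le N(ky)-k\,s_y(y)+2\|x-ky\|\le o(n)+\frac{4n}m+2.$$
The term $o(n)$ is uniform in $x$, because $E$ is finite and does not depend on $n$. Since $4/m<\varepsilon$, the lemma follows. ∎

## 4. Proof of Theorem 1

For a bounded real random variable $W$ and a real $r\ne0$, put
$$L_r(W)=\frac1r\log\mathbb E e^{rW}.$$
This extends continuously to $r\in[-\infty,\infty]$, with values $\min W$, $\mathbb EW$ and $\max W$ at $r=-\infty$, $0$ and $\infty$. Each $L_r$ is monotone for the stochastic order, is additive over independent sums, and fixes constants. In particular, $|L_r(W)-L_r(W')|\le\operatorname{ess\,sup}|W-W'|$.

Define
$$\Delta(r,s)=L_r(s(Y))-L_r(s(X)),\qquad (r,s)\in[-\infty,\infty]\times\Sigma.$$
Then $(*)$ says exactly that $\Delta>0$ everywhere, and its non-strict version says that $\Delta\ge0$.

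### Part (b)

For a state $s$, the sets $\{x:s(x)\ge c\}$ are closed upsets. So $V\preceq V'$ implies $L_r(s(V))\le L_r(s(V'))$. By additivity, $S_n\preceq T_n$ gives $n\Delta\ge0$, and $X+Z\preceq Y+Z$ gives $\Delta\ge0$.

### Part (a)

Let $K$ be the union of the supports of $X$ and $Y$.

**A uniform gap.** In the topology of pointwise convergence, $\Sigma$ is a closed subset of $\prod_{x\in G}[-\|x\|,\|x\|]$, and so it is compact. For any $m$, cover $K$ by finitely many translates $f_i+U_m$. By (7), for all $r$ and all states $s,s'$,
$$|\Delta(r,s)-\Delta(r,s')|\le2\sup_K|s-s'|\le2\max_i|s(f_i)-s'(f_i)|+\frac4m.$$
Thus $\Delta$ is continuous in $s$, uniformly in $r$. It is also continuous in $r$, so it is jointly continuous. By compactness, there is $\varepsilon>0$ with $\Delta\ge5\varepsilon$ everywhere.

**Passing to $\mathbb R^d$.** Apply Lemma 4 to $D=K-K$ and this $\varepsilon$. It gives a continuous homomorphism $\Phi=(s_1,\dots,s_d):G\to\mathbb R^d$ such that, for all large $n$ and all $x,y\in K^{(n)}$,
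$$\Phi(x)+n\varepsilon\mathbf 1\le\Phi(y)\quad\Longrightarrow\quad N(x-y)\le0\quad\Longrightarrow\quad x\le y.\tag{8}$$

Consider the bounded random vectors $X'=\Phi(X)+\varepsilon\mathbf 1$ and $Y'=\Phi(Y)$. For nonzero $t\in\mathbb R_+^d$, put $r=|t|$ and $s=r^{-1}\sum_jt_js_j$. Then $s$ is a state, and
$$
\begin{aligned}
\Lambda_{Y'}(t)-\Lambda_{X'}(t)&=r\big(\Delta(r,s)-\varepsilon\big)\ge4\varepsilon|t|,\\
\Lambda_{X'}(-t)-\Lambda_{Y'}(-t)&=r\big(\Delta(-r,s)-\varepsilon\big)\ge4\varepsilon|t|.
\end{aligned}
$$
So Proposition 2 applies to $X'$ and $Y'$. For all large $n$ it gives
$$\Phi(S_n)+n\varepsilon\mathbf 1\preceq\Phi(T_n).\tag{9}$$

**Returning to $G$.** Let $n$ be large enough for (8) and (9), and let $C\subseteq G$ be any closed upset. Since $C\cap K^{(n)}$ is compact,
$$C'=\Phi(C\cap K^{(n)})+n\varepsilon\mathbf 1+\mathbb R_+^d$$
is a closed upset in $\mathbb R^d$. By (8), every $y\in K^{(n)}$ with $\Phi(y)\in C'$ lies in $C$. Both $S_n$ and $T_n$ lie in $K^{(n)}$ almost surely, so (9) gives
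$$\mathbb P(S_n\in C)\le\mathbb P\big(\Phi(S_n)+n\varepsilon\mathbf 1\in C'\big)\le\mathbb P\big(\Phi(T_n)\in C'\big)\le\mathbb P(T_n\in C).$$
Hence $S_n\preceq T_n$ for all sufficiently large $n$.

**The catalyst.** Fix one such $n$, and let $\mu$ and $\nu$ be the laws of $X$ and $Y$. Take $Z$ independent of $X$ and $Y$, with the compactly supported Radon law
$$\tau=\frac1n\sum_{k=0}^{n-1}\mu^{*k}*\nu^{*(n-1-k)}.$$
By telescoping,
$$\nu*\tau-\mu*\tau=\frac1n\big(\nu^{*n}-\mu^{*n}\big).$$
The right side is nonnegative on every closed upset. Therefore $X+Z\preceq Y+Z$. ∎
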